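\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,esint}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bI}{\mathbb{I}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\NT}{\boldsymbol{N}}
\newcommand{\p}{\partial}
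\newcommand{\epsi}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}

\begin{document}

\title[Sharp ranges for the mixed problem]{Sharp ranges for the Dirichlet-conormal problem with a Lipschitz interface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the mixed Dirichlet-conormal problem in $\bR^d$, $d\ge3$, when the domain is Reifenberg flat and the interface is close to a Lipschitz graph at every small scale. We prove $W^{1,p}$ solvability for $3/2-\epsi<p<3+\epsi$. If the domain is also Lipschitz, we prove the non-tangential maximal function estimate in $L^q$ for $1<q<2$. Both ranges are optimal in every dimension. We also show that such results fail in general Lipschitz domains: no $p>2$ and no $q>1$ is admissible for all Lipschitz domains with a Lipschitz interface.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega\subset\bR^d$ be a domain whose boundary is divided into a closed set $\cD$ and its complement $\cN$, and let $\Gamma:=\cD\cap\overline{\cN}$ be the interface. This paper concerns the problem
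\begin{equation}\label{eq-main}
\begin{cases}
Lu=f+D_if_i&\text{in }\Omega,\\
Bu=f_in_i+g_\cN&\text{on }\cN,\\
u=g_\cD&\text{on }\cD,
\end{cases}
\end{equation}
where $n$ is the outer normal and
\[
Lu:=D_i(a_{ij}D_ju+b_iu)+\hat b_iD_iu+cu,\qquad Bu:=(a_{ij}D_ju+b_iu)n_i .
\]
The coefficients are real and measurable, $A=(a_{ij})$ is symmetric, and for some $\Lambda\in(0,1]$ and $K>0$,
\begin{equation}\label{eq-ell}
\Lambda|\xi|^2\le A\xi\cdot\xi\le\Lambda^{-1}|\xi|^2,\qquad |b_i|+|\hat b_i|+|c|\le K.
\end{equation}

The harmonic function $\operatorname{Im}\sqrt{x^2+ix^1}$ on $\{x^1>0\}$ shows that even for a flat boundary and a straight interface one cannot expect $Du\in L^4(\Omega)$ or $Du\in L^2(\p\Omega)$. We determine how much more is lost when $\Gamma$ is only Lipschitz.

Consider first $W^{1,p}$ estimates with $g_\cN=g_\cD=0$. Under very weak assumptions they hold for $p$ near $2$ by Gr\"oger \cite{Gr}. For smooth configurations Shamir \cite{Sh} reached $p<4$, and Savar\'e \cite{Sav} proved $B^{3/2}_{2,\infty}$ regularity in $C^{1,1}$ domains. Choi, Dong, and Li \cite{CDL} obtained $4/3<p<4$ when both $\p\Omega$ and $\Gamma$ are Reifenberg flat. Dong and Li \cite{DL} then allowed $\Gamma$ to be close to the graph of a Lipschitz function of $m$ variables, $0\le m\le d-2$, and obtained
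\begin{equation}\label{eq-DL1}
\frac{2(m+2)}{m+3}<p<\frac{2(m+2)}{m+1}.
\end{equation}
For a general Lipschitz interface $m=d-2$, and this interval shrinks to $\{2\}$ as $d\to\infty$.

Consider next data $g_\cN\in L^q$ and $g_\cD\in W^{1,q}$, and $L^q$ bounds for the non-tangential maximal function of $Du$. This question was posed by Kenig \cite[Problem 3.2.15]{K}. For domains with a crease along $\Gamma$ see \cite{B,MM}, and for planar domains see \cite{LCB}. In general Lipschitz domains, Ott and Brown \cite{OB} and Taylor, Ott, and Brown \cite{TOB} solved the problem for $1<q<q_0$, where $q_0>1$ depends on the domain. Brown and Croyle \cite{BC} obtained $q<d/(d-1)$ for $C^{1,1}$ domains with a Lipschitz interface. In \cite{DL} this was extended to Reifenberg flat Lipschitz domains, with the range
\begin{equation}\label{eq-DL2}
1<q<\frac{m+2}{m+1}.
\end{equation}
Recently Dong and Ulmer \cite{DU} treated variable coefficients, assuming that the pure regularity and conormal problems are solvable. Their result requires $2q$ to be smaller than the reverse H\"older exponent of $Du$, and it recovers \eqref{eq-DL2} for the Laplacian.

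Our first two results replace \eqref{eq-DL1} and \eqref{eq-DL2}, for every $m\ge1$ and every $d$, by
\[
\tfrac32-\epsi<p<3+\epsi\qquad\text{and}\qquad 1<q<2,
\]
where $\epsi>0$ depends on the Lipschitz constant of the interface. See Theorems \ref{thm-W1p} and \ref{thm-Lq}. The second theorem allows variable coefficients, and its range is new already for the Laplacian in smooth domains. Both ranges are optimal. Thus a Lipschitz interface lowers the universal $W^{1,p}$ threshold from $4$ to $3$, and it does not lower the $L^q$ threshold at all. We do not determine the best $\epsi$ for a given Lipschitz constant.

Our third result concerns domains that are merely Lipschitz. One might hope for a smaller explicit range there. Theorem \ref{thm-counter} shows that for $d\ge3$ there is none: for any $q>1$ and $p>2$, both problems fail for the Laplacian in some Lipschitz domain with a Lipschitz interface. So the theorem of Ott and Brown is best possible in its class.

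The ranges \eqref{eq-DL1} and \eqref{eq-DL2} come from applying a Sobolev embedding to Savar\'e's estimate. We use that estimate to show instead that the energy within distance $t$ of $\Gamma$ is $O(t^{1-\epsi})$. This bound survives Reifenberg perturbations. It gives $q<2$ directly, and together with H\"older continuity it gives $p<3+\epsi$.

Several ingredients are borrowed. The translation argument in Section \ref{sec-half} is Savar\'e's. The perturbation step is a compactness argument in the manner of \cite{AL}, and the passage from reverse H\"older inequalities to $W^{1,p}$ estimates is due to Caffarelli and Peral \cite{CP} and Shen \cite{Shen}. Reaching the exponent $3+\epsi$ by combining a square estimate with H\"older decay is familiar from the Dirichlet problem in Lipschitz domains \cite{Da,JK95}. For the Laplacian on a half space, the mixed problem is the extension form of the Dirichlet problem for $(-\Delta)^{1/2}$ in $\cN$. For that nonlocal problem in Lipschitz domains, Besov estimates were proved in \cite{BN}, a Dahlberg theorem by Colombo, Fern\'andez-Real, and Ros-Oton \cite{CFR}, and optimal Sobolev estimates by Ma and Yang \cite{MY}. These are the closest results to ours in the flat case. The paper \cite{MY} also uses a dual maximal function argument and counterexamples built on Cantor sets, as we do in Sections \ref{sec-Lq} and \ref{sec-counter}.

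Section \ref{sec-results} contains the assumptions and the statements. The half space is treated in Section \ref{sec-half}. Theorems \ref{thm-W1p}, \ref{thm-Lq}, and \ref{thm-counter} are proved in Sections \ref{sec-W1p}, \ref{sec-Lq}, and \ref{sec-counter}, respectively.

\section{Setting and main results}\label{sec-results}

Throughout, $d\ge3$, $\Gamma\neq\emptyset$, $M\ge1$, and $R_1>0$. We write $x=(x^1,x')=(x^1,x^2,x'')$ and
\[
\Omega_r(x):=\Omega\cap B_r(x),\qquad\Delta_r(x):=\p\Omega\cap B_r(x),\qquad\delta(x):=\dist(x,\Gamma).
\]
The average of $f$ over a set $S$ is denoted by $(f)_S$ or $\fint_Sf$, and $p'=p/(p-1)$.

\begin{assumption}[$\gamma$-flat domain]\label{ass-flat}
For every $x_0\in\p\Omega$ and $R\in(0,R_1]$ there are orthonormal coordinates with origin $x_0$ in which
\[
B_R\cap\{x^1>\gamma R\}\subset\Omega\cap B_R\subset\{x^1>-\gamma R\}.
\]
\end{assumption}

\begin{assumption}[$(\gamma,M)$-separation]\label{ass-sep}
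If $x_0\in\Gamma$, these coordinates can be chosen so that, for some $\phi:\bR^{d-2}\to\bR$ with Lipschitz constant at most $M$,
\[
\p\Omega\cap B_R\cap\{x^2>\phi(x'')+\gamma R\}\subset\cD,\qquad
\p\Omega\cap B_R\cap\{x^2<\phi(x'')-\gamma R\}\subset\cN .
\]
\end{assumption}

\begin{assumption}[$\gamma$-BMO]\label{ass-bmo}
For all $x\in\overline\Omega$ and $r\in(0,R_1]$,
\[
\fint_{\Omega_r(x)}|A-(A)_{\Omega_r(x)}|\le\gamma .
\]
\end{assumption}

These are the assumptions of \cite{DL} with $m=d-2$, the weakest case. The interfaces considered in \cite{OB,BC} are the following.

\begin{definition}\label{def-lip}
A bounded Lipschitz domain has a \emph{Lipschitz interface} if near each point of $\Gamma$ there are orthonormal coordinates and Lipschitz functions $\psi,\phi$ such that, locally, $\Omega=\{x^1>\psi(x')\}$ and $\cD=\p\Omega\cap\{x^2\ge\phi(x'')\}$.
\end{definition}

\begin{remark}\label{rem-C1}
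A bounded $C^1$ domain with a Lipschitz interface satisfies Assumptions \ref{ass-flat} and \ref{ass-sep} for every $\gamma>0$, with $M$ independent of $\gamma$. Indeed, lift $\{x^2\ge\phi\}$ along $e_1$ to the tangent plane at $x_0\in\Gamma$. The lifted set is stable under addition of an open cone of controlled aperture, so it is a Lipschitz epigraph in that plane. Moreover, each point of $\Delta_R(x_0)$ is within $o(R)$ of its lift, uniformly in $x_0$.
\end{remark}

Let $W^{1,p}_\cD(\Omega)$ be the closure in $W^{1,p}(\Omega)$ of the restrictions of functions in $C_c^\infty(\bR^d\setminus\cD)$. We say that $u\in W^{1,p}_\cD(\Omega)$ solves
\begin{equation}\label{eq-hom}
Lu-\lambda u=f+D_if_i\ \text{ in }\Omega,\qquad Bu=f_in_i\ \text{ on }\cN,\qquad u=0\ \text{ on }\cD
\end{equation}
if for all $\zeta\in W^{1,p'}_\cD(\Omega)$,
\[
\int_\Omega(a_{ij}D_ju+b_iu)D_i\zeta-(\hat b_iD_iu+cu-\lambda u)\zeta=\int_\Omega f_iD_i\zeta-f\zeta .
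\]
For $\lambda>0$ put $U:=|Du|+\sqrt\lambda|u|$ and $F:=\sum_i|f_i|+|f|/\sqrt\lambda$. Let $p_*:=dp/(d+p)$ if $p>d/(d-1)$, and let $p_*$ be any number larger than $1$ otherwise.

\begin{theorem}\label{thm-W1p}
There are $p_0>3$ and $\gamma_0>0$, depending only on $(d,M,\Lambda)$, such that the following hold for all $p\in[p_0',p_0]$ whenever Assumptions \ref{ass-flat}--\ref{ass-bmo} are satisfied with $\gamma\le\gamma_0$.
\begin{enumerate}[(i)]
\item There is $\lambda_0=\lambda_0(d,M,\Lambda,R_1,K)$ such that for $\lambda\ge\lambda_0$ and $f,f_i\in L^p(\Omega)$, problem \eqref{eq-hom} has a unique solution $u\in W^{1,p}_\cD(\Omega)$, and
\[
\norm{U}_{L^p(\Omega)}\le C(d,M,\Lambda)\norm{F}_{L^p(\Omega)}.
\]
\item Let $\Omega$ be bounded and $\lambda=0$. Suppose that \eqref{eq-hom} with zero data has only the trivial solution in $W^{1,2}_\cD(\Omega)$. Then for $f_i\in L^p(\Omega)$ and $f\in L^{p_*}(\Omega)$ there is a unique solution $u\in W^{1,p}_\cD(\Omega)$, and
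\[
\norm{u}_{W^{1,p}(\Omega)}\le C\sum_i\norm{f_i}_{L^p(\Omega)}+C\norm{f}_{L^{p_*}(\Omega)}
\]
with $C$ independent of the data.
\end{enumerate}
\end{theorem}

By the weak maximum principle, the uniqueness hypothesis in (ii) holds under the sign condition $L1\le0$ of \cite{CDL}. In particular it holds when there are no lower order terms.

For nonzero boundary data, let $\Omega$ be a bounded Lipschitz domain with surface measure $\sigma$, and let $Lu=D_i(a_{ij}D_ju)$. Put $d_\Omega:=\dist(\cdot,\p\Omega)$ and, for $x\in\p\Omega$,
\[
\mathcal C(x):=\{y\in\Omega:|x-y|\le\vartheta d_\Omega(y)\},\qquad
\NT(Du)(x):=\sup_{y\in\mathcal C(x)}\Big(\fint_{B_{d_\Omega(y)/2}(y)}|Du|^2\Big)^{1/2}.
\]
The aperture $\vartheta$ is fixed and large in terms of the Lipschitz constant of $\Omega$. For harmonic $u$ the averages can be dropped, which changes $L^q$ norms only by a constant factor. We write $W^{1,q}(\cD)$ for the space of restrictions of $W^{1,q}(\p\Omega)$, with the quotient norm.

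\begin{definition}
Let $g_\cN\in L^q(\cN)$ and $g_\cD\in W^{1,q}(\cD)$. A solution of the \emph{$L^q$ mixed problem} is a function $u\in W^{1,2}_{\rm loc}(\Omega)$ such that $\NT(Du)\in L^q(\p\Omega)$, $u\to g_\cD$ non-tangentially a.e.\ on $\cD$, and
\[
\int_\Omega ADu\cdot D\zeta=\int_\cN g_\cN\zeta\,d\sigma\qquad\text{for all }\zeta\in C_c^\infty(\bR^d\setminus\cD).
\]
\end{definition}

As in \cite{DU}, we assume that the two pure problems are solvable.
\begin{itemize}
\item[$(R)_q$] The $W^{1,2}$ solution of $Lu=0$ with Lipschitz Dirichlet data $g$ satisfies $\norm{\NT(Du)}_{L^q}\le C\norm{g}_{W^{1,q}(\p\Omega)}$.
\item[$(N)_q$] The $W^{1,2}$ solution of $Lu=0$ with bounded conormal data $h$ of mean zero satisfies $\norm{\NT(Du)}_{L^q}\le C\norm{h}_{L^q(\p\Omega)}$.
\end{itemize}
For the Laplacian, both hold for $1<q\le2$ in every bounded Lipschitz domain \cite{V,DK87}; see \cite{MT} for disconnected boundaries. They also hold under a small Carleson condition on $A$ in domains with small Lipschitz constant \cite{DPR}.

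\begin{theorem}\label{thm-Lq}
For every $q\in(1,2)$ there is $\gamma_1=\gamma_1(d,M,\Lambda,q)>0$ with the following property. Let $\Omega$ be a bounded Lipschitz domain, let Assumptions \ref{ass-flat}--\ref{ass-bmo} hold with $\gamma\le\gamma_1$, and let $(R)_q$ and $(N)_q$ hold. Then for all $g_\cN\in L^q(\cN)$ and $g_\cD\in W^{1,q}(\cD)$ the $L^q$ mixed problem has a unique solution, and
\[
\norm{\NT(Du)}_{L^q(\p\Omega)}\le C\norm{g_\cN}_{L^q(\cN)}+C\norm{g_\cD}_{W^{1,q}(\cD)}
\]
with $C$ independent of the data.
\end{theorem}

For the Laplacian only Assumptions \ref{ass-flat} and \ref{ass-sep} remain, and Remark \ref{rem-C1} gives the following.

\begin{corollary}
In a bounded $C^1$ domain with a Lipschitz interface, the $L^q$ mixed problem for the Laplacian is uniquely solvable for all $1<q<2$.
\end{corollary}

The square root example rules out $q=2$. Our last theorem shows that the remaining restrictions are needed too.

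\begin{theorem}\label{thm-counter}
Let $L=\Delta$, $\lambda=0$, and $f_i=0$.
\begin{enumerate}[(i)]
\item For every $p>3$ there are a smooth bounded domain with a Lipschitz interface and $f\in C_c^\infty(\Omega)$ such that \eqref{eq-hom} has no solution in $W^{1,p}_\cD(\Omega)$.
\item For every $p>2$ and $q>1$ there are a bounded Lipschitz domain with a Lipschitz interface, $f\in C_c^\infty(\Omega)$, and $g_\cN\in L^\infty(\cN)$ such that \eqref{eq-hom} has no solution in $W^{1,p}_\cD(\Omega)$, and the $L^q$ mixed problem with data $g_\cN$ and $g_\cD=0$ has no solution.
\item The two failures in (ii) also occur in a smooth bounded domain, with $\cD$ a bi-Lipschitz image of the closure of a bounded Lipschitz domain in $\bR^{d-1}$.
\end{enumerate}
\end{theorem}

By (i) and duality, $[3/2,3]$ is the largest interval on which Theorem \ref{thm-W1p} holds for every $M$.

\section{The model problem on half space}\label{sec-half}

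Let $A_0$ be a constant symmetric matrix satisfying \eqref{eq-ell}. Let $\phi:\bR^{d-2}\to\bR$ be $M$-Lipschitz with $\phi(0)=0$. Put $B_r^+:=B_r\cap\{x^1>0\}$ and
\[
\cD_\phi:=\{x^1=0,\ x^2\ge\phi(x'')\},\qquad\Sigma_t:=\{|x^2-\phi(x'')|<t\}.
\]

\begin{theorem}\label{thm-half}
Suppose that $v\in W^{1,2}(B_1^+)$ has zero trace on $\cD_\phi\cap B_1$ and that
\begin{equation}\label{eq-model}
\int_{B_1^+}A_0Dv\cdot D\zeta=0\qquad\text{for all }\zeta\in C_c^\infty(B_1\setminus\cD_\phi).
\end{equation}
There are $\alpha\in(0,1)$ and $C$, depending only on $(d,M,\Lambda)$, such that for $0<t\le1/2$,
\begin{align}
\int_{B_{1/2}^+\cap\Sigma_t}|Dv|^2&\le Ct\log^2(1/t)\int_{B_1^+}|Dv|^2,\label{eq-half1}\\
\int_{B_t^+}|Dv|^2&\le Ct^{d-2+2\alpha}\int_{B_1^+}|Dv|^2.\label{eq-half2}
\end{align}
\end{theorem}

\begin{proof}
Normalize $\norm{Dv}_{L^2(B_1^+)}=1$. Since $\cD_\phi$ contains the cone $\{x^1=0,\,x^2\ge M|x''|\}$, the Poincar\'e inequality gives $\norm{v}_{L^2(B_1^+)}\le C$.

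Let $V$ be the space of functions in $W^{1,2}(\bR^d_+)$ with zero trace on $\cD_\phi$, and write $\zeta_h:=\zeta(\cdot+he_2)$. If $\zeta\in V$ and $h>0$, the trace of $\zeta_h$ vanishes on a relative neighborhood of $\cD_\phi$. Hence $\zeta_h\in V$, and by approximation \eqref{eq-model} holds for every $\zeta\in V$ with compact support in $B_1$.

\emph{Proof of \eqref{eq-half1}.} Take $\eta\in C_c^\infty(B_1)$ with $\eta=1$ on $B_{1/2}$, and put $w:=\eta v\in V$. For $\zeta\in V$,
\[
a(w,\zeta):=\int_{\bR^d_+}A_0Dw\cdot D\zeta=\int_{\bR^d_+}G\cdot D\zeta+g\zeta,
\]
where $G:=vA_0D\eta$ and $g:=-A_0Dv\cdot D\eta$ satisfy $\norm{G}_{W^{1,2}}+\norm{g}_{L^2}\le C$. The form $a$ is symmetric and $a(w_h,w_h)=a(w,w)$. So for $h>0$,
\[
a(w_h-w,w_h-w)=-2a(w,w_h-w)=-2\int_{\bR^d_+}\big[(G_{-h}-G)\cdot Dw+g(w_h-w)\big]\le Ch .
\]
Thus $\norm{Dw_{\pm t}-Dw}_{L^2}\le C\sqrt t$ for $t>0$. With all norms taken in $\bR^d_+$, it follows that
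\[
\norm{Dw}_{L^2(\Sigma_t)}\le\norm{Dw}_{L^2(\Sigma_t\pm te_2)}+C\sqrt t .
\]
The two sets $\Sigma_t\pm te_2$ are disjoint and contained in $\Sigma_{2t}$, so one of them carries at most half of $\int_{\Sigma_{2t}}|Dw|^2$. Therefore $N(t):=t^{-1/2}\norm{Dw}_{L^2(\Sigma_t)}$ satisfies $N(t)\le N(2t)+C$. Since $N(t)\le C$ for $t\ge1/2$, we obtain $N(t)\le C\log(1/t)$ for $t\le1/2$.

\emph{Proof of \eqref{eq-half2}.} Make a linear change of variables that preserves the half space and turns $A_0$ into the identity, and extend $v$ evenly in $x^1$. In a ball $B_{c_1}$, $v$ is now harmonic off the Dirichlet set. Testing with $\zeta\min(v^\pm/\epsi,1)$, $\zeta\ge0$, shows that $|v|$ is subharmonic in all of $B_{c_1}$. In particular $|v|\le C$ in $B_{c_1/2}$.

Let $r\le c_1/2$ and $S:=\sup_{B_r}|v|$. The Dirichlet set still contains a cone. So there is a ball $B_{c_2r}(z)\subset B_{r/8}$ with $z^1=0$ such that $v=0$ on $B_{c_2r}(z)\cap\{x^1=0\}$. The boundary gradient estimate gives $|v|\le S/2$ in $B_{c_3r}(z)$. For $x\in B_{r/8}$, the mean value inequality on $B_{r/2}(x)$ then yields $|v(x)|\le(1-c_4)S$. Iterating, $\sup_{B_r}|v|\le Cr^\alpha$, and \eqref{eq-half2} follows from the Caccioppoli inequality.
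\end{proof}

\section{Proof of Theorem \ref{thm-W1p}: decay of the energy near the interface}\label{sec-W1p}

In this section Assumptions \ref{ass-flat}--\ref{ass-bmo} hold with $\gamma\le10^{-4}/M$. We call $u\in W^{1,2}(\Omega\cap B)$ a \emph{local solution} in a ball $B$ if $\zeta u\in W^{1,2}_\cD(\Omega)$ for all $\zeta\in C_c^\infty(B)$, and $\int_\Omega ADu\cdot D\zeta=0$ for all $\zeta\in W^{1,2}_\cD(\Omega)$ with compact support in $B$.

\subsection{Geometric preliminaries}
The domain $\Omega$ is a Sobolev extension domain \cite{LMS}. By \cite[Theorem 3.1]{CDL}, for $x\in\p\Omega$, $r\le R_1/4$, and $1<s<d$,
\begin{equation}\label{eq-SP}
\norm{u-(u)_{\Omega_r(x)}}_{L^{ds/(d-s)}(\Omega_r(x))}\le C\norm{Du}_{L^s(\Omega_{2r}(x))}.
\end{equation}
In the coordinates of Assumption \ref{ass-sep} we have
\begin{equation}\label{eq-Gamma}
\Gamma\cap B_R\subset\{|x^1|\le\gamma R,\ |x^2-\phi(x'')|\le\gamma R\},\qquad|\phi(0)|\le\gamma R.
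\end{equation}

\begin{lemma}\label{lem-geo}
Let $r\le R_1/4$.
\begin{enumerate}[(a)]
\item If $B_r(x)$ meets both $\cD$ and $\cN$, then $\delta(x)<7r$.
\item If $x\in\cD$, there is $z\in\cD$ with $B_{r/(40M)}(z)\subset B_r(x)\setminus\cN$.
\item Let $x\in\cD$ and $2\le p<\infty$. If $\zeta u\in W^{1,2}_\cD(\Omega)$ for all $\zeta\in C_c^\infty(B_{2r}(x))$, then $\norm{u}_{L^p(\Omega_r(x))}\le Cr\norm{Du}_{L^p(\Omega_{2r}(x))}$.
\item For $1<p<\infty$, $W^{1,2}_\cD(\Omega)\cap W^{1,p}(\Omega)\subset W^{1,p}_\cD(\Omega)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $y\in\cD$ and $z\in\cN$ with $t:=|y-z|\le R_1/2$. Assumption \ref{ass-flat} at $(y,2t)$ gives a point of $\p\Omega$ within $4\gamma t$ of $(y+z)/2$, hence within $3t/4$ of both $y$ and $z$. Replace $y$ or $z$ by this point, according as it lies in $\cD$ or $\cN$, and repeat. The pairs converge to a point of $\Gamma$ within $3t$ of the original $y$. Apply this with $y,z\in B_r(x)$.

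(b) If $B_{r/14}(x)$ misses $\cN$, take $z=x$. Otherwise (a) gives $x_0\in\Gamma\cap B_{r/2}(x)$. In the coordinates at $(x_0,r/2)$, take $z\in\p\Omega$ with $z'=(r/4,0)$ and $|z^1|\le\gamma r/2$. Then $x^2>\phi(x'')+\gamma r/2$ on $B_{r/(40M)}(z)$.

(c) The zero extension of $u$ is a Sobolev function in the ball from (b), and it vanishes on a fixed fraction of that ball. So the Poincar\'e inequality holds there. Combine this with \eqref{eq-SP} for $s=dp/(d+p)$.

(d) After a cutoff we may assume that $u$ has bounded support, and then the case $p\le2$ is clear. For $p>2$ let $\chi_t:=\min\{1,(\dist(\cdot,\cD)/t-1)^+\}$. By (c) and a covering argument,
\[
\norm{uD\chi_t}_{L^p(\Omega)}\le C\norm{Du}_{L^p(\Omega\cap\{\dist(\cdot,\cD)<Ct\})}\to0\quad\text{as }t\to0.
\]
So $\chi_tu\to u$ in $W^{1,p}(\Omega)$. Each $\chi_tu$ vanishes near $\cD$, and it lies in $W^{1,p}_\cD(\Omega)$ by the extension property.
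\end{proof}

\subsection{Decay estimates}
We first transfer Theorem \ref{thm-half} to $\Omega$ at a single scale.

\begin{lemma}\label{lem-step}
There is $C_0=C_0(d,M,\Lambda)$ with the following property. For each $\tau\in(0,1/(32M)]$ there is $\gamma_\tau=\gamma_\tau(d,M,\Lambda)>0$ such that, if $\gamma\le\gamma_\tau$, $x_0\in\Gamma$, $R\le R_1$, and $u$ is a local solution in $B_R(x_0)$, then
\begin{align}
\int_{\Omega_{R/16}(x_0)\cap\{\delta<\tau R\}}|Du|^2&\le C_0\tau\log^2(1/\tau)\int_{\Omega_R(x_0)}|Du|^2,\label{eq-step1}\\
\int_{\Omega_{\tau R}(x_0)}|Du|^2&\le C_0\tau^{d-2+2\alpha}\int_{\Omega_R(x_0)}|Du|^2.\label{eq-step2}
\end{align}
\end{lemma}

\begin{proof}
The constant $C_0$ is fixed at the end. Suppose that the claim fails for some $\tau$. After scaling we get counterexamples $(\Omega^k,\cD^k,A_k,\phi_k,u_k)$ with $\gamma_k\to0$, $x_0=0$, $R=1$, and $\int_{\Omega^k_1}|Du_k|^2=1$, written in the coordinates of Assumption \ref{ass-sep}. Extend $u_k$ and $G_k:=Du_k$ by zero outside $\Omega^k$, and extend $A_k$ by its average over $\Omega^k_1$. Along a subsequence, $\phi_k\to\phi$ locally uniformly with $\phi(0)=0$, and $A_k\to A_0$ boundedly and a.e.\ in $B_1$, where $A_0$ is constant.

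By Lemma \ref{lem-geo}(c) and \eqref{eq-SP}, $u_k$ is bounded in $L^{2d/(d-2)}(B_{1/4})$. It is also bounded in $W^{1,2}$ on compact subsets of $B_{1/4}^+$, and it vanishes on $B_1\cap\{x^1<-\gamma_k\}$. So along a further subsequence there is $v\in W^{1,2}(B_{1/4}^+)$ such that, in $L^2(B_{1/4})$,
\[
u_k\to v\,\bI_{\{x^1>0\}}\ \text{ strongly},\qquad G_k\rightharpoonup G:=Dv\,\bI_{\{x^1>0\}}\ \text{ weakly}.
\]
In particular $A_kG_k\rightharpoonup A_0G$ and $\norm{G}_{L^2}\le1$.

A closed ball $\overline B\subset B_{1/4}\cap\{x^2>\phi\}$ misses $\cN^k$ for large $k$. Hence $u_k$ is bounded in $W^{1,2}(B)$, and so $v$ has zero trace on $\cD_\phi$. The support of any $\zeta\in C_c^\infty(B_{1/4}\setminus\cD_\phi)$ misses $\cD^k$ for large $k$. Hence $v$ satisfies \eqref{eq-model} in $B_{1/4}^+$.

Now let $\eta\in C_c^\infty(B_{1/4})$ equal $1$ on $B_{1/8}$. Testing the equations with $\eta^2u_k$ and $\eta^2v$ gives
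\[
\int\eta^2A_kG_k\cdot G_k=-2\int\eta u_kA_kG_k\cdot D\eta\ \longrightarrow\ -2\int\eta vA_0G\cdot D\eta=\int\eta^2A_0G\cdot G .
\]
Expanding $\int\eta^2A_k(G_k-G)\cdot(G_k-G)$, we conclude that $G_k\to G$ strongly in $L^2(B_{1/8})$.

By \eqref{eq-Gamma}, $B_{1/16}\cap\{\delta_k<\tau\}\subset\Sigma_{3M\tau}$ for large $k$. Apply Theorem \ref{thm-half} to $v$ in $B^+_{1/4}$. It shows that the upper limits of the left-hand sides of \eqref{eq-step1} and \eqref{eq-step2} are at most $C\tau\log^2(1/\tau)$ and $C\tau^{d-2+2\alpha}$, with $C=C(d,M,\Lambda)$. This is a contradiction if $C_0=2C$.
\end{proof}

The next proposition is the key to both Theorems \ref{thm-W1p} and \ref{thm-Lq}.

\begin{proposition}\label{prop-decay}
For $\epsi\in(0,1/2)$ there are $\gamma_*>0$ and $C$, depending only on $(d,M,\Lambda,\epsi)$, such that the following holds when $\gamma\le\gamma_*$. If $x_0\in\bR^d$, $0<t\le r\le R_1$, and $u$ is a local solution in $B_{2r}(x_0)$, then
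\begin{align}
\int_{\Omega_r(x_0)\cap\{\delta<t\}}|Du|^2&\le C(t/r)^{1-\epsi}\int_{\Omega_{2r}(x_0)}|Du|^2,\label{eq-tube}\\
|B_r(x_0)\cap\{\delta<t\}|&\le C(t/r)^{2-\epsi}r^d.\label{eq-vol}
\end{align}
If in addition $x_0\in\Gamma$, then
\begin{equation}\label{eq-morrey}
\int_{\Omega_t(x_0)}|Du|^2\le C(t/r)^{d-2+\alpha}\int_{\Omega_r(x_0)}|Du|^2.
\end{equation}
\end{proposition}

\begin{proof}
Let $\tau$ be small and $\gamma_*\le\min\{\tau,\gamma_\tau\}$. If $C_0\tau^\alpha\le1$, then \eqref{eq-morrey} follows by iterating \eqref{eq-step2}.

For the other two estimates put
\[
t_j:=\tau^jr/4,\qquad\varrho_0:=2r,\qquad\varrho_{j+1}:=\varrho_j-2t_j,\qquad Z_j:=B_{\varrho_j}(x_0)\cap\{\delta<t_j\}.
\]
Note that $\varrho_j>r$ for all $j$. Fix $j$, take a maximal $t_j/32$-separated subset of $\Gamma$, and keep those of its points $y_i$ for which $B_{t_j/16}(y_i)$ meets $Z_{j+1}$. Since $\tau\le1/32$, these balls cover $Z_{j+1}$. The balls $B_{t_j}(y_i)$ lie in $Z_j$, and their overlap is bounded in terms of $d$. Summing \eqref{eq-step1} over $i$ gives
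\[
\int_{\Omega\cap Z_{j+1}}|Du|^2\le C_1\tau\log^2(1/\tau)\int_{\Omega\cap Z_j}|Du|^2,\qquad C_1=C_1(d,M,\Lambda).
\]
By \eqref{eq-Gamma}, $|B_{t_j/16}(y_i)\cap\{\delta<\tau t_j\}|\le C\tau^2|B_{t_j}|$. So in the same way $|Z_{j+1}|\le C_1\tau^2|Z_j|$. Choose $\tau$ with $C_1\tau^\epsi\log^2(1/\tau)\le1$ and iterate.
\end{proof}

We will use these estimates through the following covering. Suppose that we have scaled so that $R_1\ge2$, and that $u$ is a local solution in $B_4$ with $\int_{\Omega_4}|Du|^2\le1$. Let $S\subset(\overline\Omega\cap B_1)\setminus\Gamma$. For $t\in\{1/2,1/4,\dots\}$ put
\[
S_t:=\{x\in S:\ t\le\min(\delta(x),1/2)<2t\},
\]
so that $S=\bigcup_tS_t$. Let $z_1,\dots,z_n$ be a maximal $t/32$-separated subset of $S_t$, and put $\cE_i:=\int_{\Omega_{t/16}(z_i)}|Du|^2$.

\begin{corollary}\label{cor-cover}
Let $\gamma\le\gamma_*$. The balls $B_{t/32}(z_i)$ cover $S_t$, each $B_{t/16}(z_i)$ meets at most one of $\cD$ and $\cN$, and
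\[
n\le Ct^{-(d-2+\epsi)},\qquad\sum_i\cE_i\le Ct^{1-\epsi},\qquad\max_i\cE_i\le Ct^{d-2+\alpha}.
\]
\end{corollary}

\begin{proof}
The first two claims follow from maximality and Lemma \ref{lem-geo}(a). The estimates are trivial for $t=1/2$. For $t\le1/4$, the balls $B_{t/16}(z_i)$ have bounded overlap and lie in $B_2\cap\{\delta<3t\}$. Each of them also lies in $B_{3t}(y)$ for some $y\in\Gamma\cap B_{3/2}$. Now apply \eqref{eq-vol}, \eqref{eq-tube}, and \eqref{eq-morrey}.
\end{proof}

\subsection{A reverse H\"older inequality}
Away from $\Gamma$ we use the local form of the $W^{1,4}$ estimates for the pure Dirichlet and conormal problems \cite{BW1,BW2,DK11,DK12}. It reads as follows. Let $\gamma$ be small in terms of $(d,\Lambda)$, $z\in\overline\Omega$, and $r\le R_1/2$. If $B_{2r}(z)$ meets at most one of $\cD$ and $\cN$, then every local solution in $B_{2r}(z)$ satisfies
\begin{equation}\label{eq-pure}
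\Big(r^{-d}\int_{\Omega_r(z)}|Du|^4\Big)^{1/4}\le C\Big(r^{-d}\int_{\Omega_{2r}(z)}|Du|^2\Big)^{1/2}.
\end{equation}

\begin{proposition}\label{prop-RH}
Let $p_1:=3+\alpha/4$, and let $\gamma$ be small in terms of $(d,M,\Lambda)$. If $x_0\in\bR^d$, $r\le R_1/2$, and $u$ is a local solution in $B_{4r}(x_0)$, then
\[
\Big(r^{-d}\int_{\Omega_r(x_0)}|Du|^{p_1}\Big)^{1/p_1}\le C(d,M,\Lambda)\Big(r^{-d}\int_{\Omega_{4r}(x_0)}|Du|^2\Big)^{1/2}.
\]
\end{proposition}

\begin{proof}
We may assume $x_0=0$, $r=1$, and $\int_{\Omega_4}|Du|^2=1$. Use Corollary \ref{cor-cover} with $S=\Omega_1$ and $\epsi=\alpha/8$. By \eqref{eq-pure},
\begin{align*}
\int_{S_t}|Du|^{p_1}&\le C\sum_it^d(t^{-d}\cE_i)^{p_1/2}
\le C\big(t^{-d}\max_i\cE_i\big)^{p_1/2-1}\sum_i\cE_i\\
&\le Ct^{1-\epsi-(2-\alpha)(p_1/2-1)}.
\end{align*}
Since $(2-\alpha)(p_1/2-1)\le1-\alpha/4$, the last exponent is at least $\alpha/8$. Sum over dyadic $t$.
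\end{proof}

\subsection{Proof of Theorem \ref{thm-W1p}}
We need the following real variable theorem.

\begin{theorem}[{\cite[Theorem 3.1]{Shen}}]\label{thm-shen}
Let $T$ be a bounded sublinear operator on $L^2(\bR^d)$, let $p_1>2$, and let $\alpha_2>\alpha_1>1$. Suppose that
\[
\Big(\fint_B|Tf|^{p_1}\Big)^{1/p_1}\le N\Big(\fint_{\alpha_1B}|Tf|^2\Big)^{1/2}
\]
for every ball $B$ and every bounded $f$ with compact support in $\bR^d\setminus\alpha_2B$. Then $T$ is bounded on $L^p(\bR^d)$ for $2<p<p_1$. Its norm depends only on $d,p,p_1,\alpha_1,\alpha_2,N$, and its $L^2$ norm.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm-W1p}]
Let $p_1$ be the exponent of Proposition \ref{prop-RH} in dimension $d+1$, and put $p_0:=(3+p_1)/2$. Suppose first that there are no lower order terms and that $\lambda\ge R_1^{-2}$. For data in $L^2$, the Lax--Milgram lemma gives a solution $u\in W^{1,2}_\cD(\Omega)$ with $\norm{U}_{L^2}\le C\norm{F}_{L^2}$. Extend $U$ by zero. We claim that if $F=0$ in $B_{8r}(x_0)$, then
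\begin{equation}\label{eq-RHlambda}
\Big(\fint_{B_r(x_0)}U^{p_1}\Big)^{1/p_1}\le C\Big(\fint_{B_{8r}(x_0)}U^2\Big)^{1/2}.
\end{equation}

For $r\le R_1/4$ we use Agmon's device. The domain $\Omega\times\bR$, the set $\cD\times\bR$, and the matrix $\operatorname{diag}(A,1)$ satisfy our assumptions with $C(d)\gamma$ in place of $\gamma$. The function $u(x)\cos(\sqrt\lambda y+\pi/4)$ is a local solution in the ball of radius $8r$ about $(x_0,0)$. Apply Proposition \ref{prop-RH} with radius $2r$. Both $\cos^2(\sqrt\lambda y+\pi/4)$ and $\sin^2(\sqrt\lambda y+\pi/4)$ have mean $1/2$ on $(-r,r)$, so \eqref{eq-RHlambda} follows from Jensen's inequality.

For $r>R_1/4$, cover $B_r(x_0)$ by balls of radius $R_1/8$ and use the previous case. This bounds the left-hand side of \eqref{eq-RHlambda} by
\[
C(r/R_1)^{d/2}\Big(\fint_{B_{5r}(x_0)}U^2\Big)^{1/2}.
\]
The Caccioppoli inequality gives $\int\zeta^2U^2\le C\lambda^{-1}\int|D\zeta|^2U^2$ for $\zeta\in C_c^\infty(B_{8r}(x_0))$. Using it $d$ times between the radii $5r$ and $8r$, we gain the factor $C(\lambda r^2)^{-d/2}\le C(R_1/r)^d$. This proves \eqref{eq-RHlambda}.

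Apply Theorem \ref{thm-shen} to each component of the data. It shows that the linear map
\[
(f_1,\dots,f_d,-f/\sqrt\lambda)\mapsto(Du,\sqrt\lambda u)
\]
is bounded on $L^{p_0}(\Omega)^{d+1}$. This map is self-adjoint on $L^2(\Omega)^{d+1}$. By duality and interpolation it is bounded on $L^p$ for all $p\in[p_0',p_0]$, with a uniform norm. By Lemma \ref{lem-geo}(d), $u\in W^{1,p}_\cD(\Omega)$ when the data lie in $L^2\cap L^p$. Existence for $L^p$ data follows by density. Uniqueness in $W^{1,p}_\cD$ follows from existence in $W^{1,p'}_\cD$.

Moving the lower order terms to the right-hand side changes $\norm{F}_{L^p}$ by at most $CK(\lambda^{-1/2}+\lambda^{-1})\norm{U}_{L^p}$. So (i) follows from the contraction principle for large $\lambda$.

To prove (ii), note that $L-\lambda_0:W^{1,p}_\cD\to(W^{1,p'}_\cD)^*$ is an isomorphism by (i). The operator $L$ is a compact perturbation of it, hence Fredholm of index zero. An element $u$ of the kernel solves $(L-\lambda_0)u=-\lambda_0u$. If $p<2$, finitely many applications of (i) and the Sobolev embedding give $u\in W^{1,2}_\cD$. If $p\ge2$ this is automatic. Hence $u=0$ and $L$ is an isomorphism. Finally, $L^{p_*}(\Omega)\subset(W^{1,p'}_\cD)^*$ by the Sobolev embedding.
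\end{proof}

\section{Nonzero boundary data}\label{sec-Lq}

In this section we prove Theorem \ref{thm-Lq}. In view of $(N)_q$, the task is to estimate the conormal derivative on $\cD$. For nonnegative data it is a measure of one sign with known total mass. Proposition \ref{prop-decay} gives a reverse H\"older inequality for this measure, and the $L^q$ bound then follows by duality.

\subsection{Truncations and uniqueness}
This subsection applies to any bounded Lipschitz domain. Suppose that $Lw=0$ and $\NT(Dw)\in L^q(\p\Omega)$ with $q>1$. Then $w\in W^{1,q}(\Omega)$, and $w$ converges non-tangentially a.e.\ to its trace. Moreover, there is $h$ with $\norm{h}_{L^q(\p\Omega)}\le C\norm{\NT(Dw)}_{L^q(\p\Omega)}$ such that
\begin{equation}\label{eq-conormal}
\int_\Omega ADw\cdot D\zeta=\int_{\p\Omega}h\zeta\,d\sigma\qquad\text{for all Lipschitz }\zeta .
\end{equation}
See \cite[Theorem 3.1]{KP}. Let $T_k(s):=\max\{-k,\min\{s,k\}\}$.

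\begin{lemma}\label{lem-green}
Let $w$ and $h$ be as above. If $T$ is bounded, nondecreasing, continuous, and piecewise linear with finitely many pieces, then
\[
\int_\Omega T'(w)ADw\cdot Dw=\int_{\p\Omega}hT(w)\,d\sigma .
\]
Consequently, the $L^q$ mixed problem has at most one solution if $\sigma(\cD)>0$.
\end{lemma}

\begin{proof}
Let $\eta_t:=\min\{1,(d_\Omega/t-1)^+\}$ and let $\zeta$ be Lipschitz. Test $Lw=0$ with $\eta_t(T(w)-\zeta)$. By Fubini's theorem,
\begin{align*}
\Big|\int_\Omega\eta_t\big(T'(w)ADw\cdot Dw-ADw\cdot D\zeta\big)\Big|
&\le\frac Ct\int_{\{t<d_\Omega<2t\}}|T(w)-\zeta||Dw|\\
&\le C\int_{\p\Omega}\NT(Dw)(x)\sup_{\mathcal C(x)\cap\{d_\Omega<2t\}}|T(w)-\zeta|\,d\sigma(x).
\end{align*}
Let $t\to0$. Monotone convergence, dominated convergence, and \eqref{eq-conormal} give
\[
\Big|\int_\Omega T'(w)ADw\cdot Dw-\int_{\p\Omega}h\zeta\,d\sigma\Big|\le C\int_{\p\Omega}\NT(Dw)|T(w)-\zeta|\,d\sigma .
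\]
The identity follows on letting $\zeta\to T(w)$ boundedly and a.e.\ on $\p\Omega$.

If $w$ solves the mixed problem with zero data, then $hT_1(w)=0$ a.e.\ on $\p\Omega$. So $T_1(w)$ is constant, and the constant is $0$ because $w=0$ on $\cD$.
\end{proof}

\begin{lemma}\label{lem-neumann}
Assume $(N)_q$. If $w\in W^{1,2}(\Omega)$ satisfies \eqref{eq-conormal} with $h\in L^q(\p\Omega)$, then $\norm{\NT(Dw)}_{L^q}\le C\norm{h}_{L^q}$.
\end{lemma}

\begin{proof}
Take bounded functions $h_j\to h$ in $L^q$ with mean zero. Let $w_j$ be the $W^{1,2}$ solutions with conormal data $h_j$, normalized by $w_j(x_*)=w(x_*)$ at a fixed $x_*\in\Omega$. By $(N)_q$, $w_j$ converges in $W^{1,2}_{\rm loc}$ and locally uniformly to some $\tilde w$ with $\norm{\NT(D\tilde w)}_{L^q}\le C\norm{h}_{L^q}$. By approximation, \eqref{eq-conormal} holds for all bounded $\zeta\in W^{1,2}(\Omega)$. Hence
\[
\Lambda\int_\Omega|DT_1(w-w_j)|^2\le\int_{\p\Omega}(h-h_j)T_1(w-w_j)\,d\sigma\to0 .
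\]
So $T_1(w-\tilde w)$ is constant. It vanishes at $x_*$, and thus $w=\tilde w$.
\end{proof}

\subsection{A reverse H\"older inequality for the flux}
From now on we assume the hypotheses of Theorem \ref{thm-Lq}, with $\epsi:=(2-q)/4$ and $\gamma_1$ equal to the constant $\gamma_*$ of Proposition \ref{prop-decay}.

Let $g\ge0$ be bounded, not zero a.e., and compactly supported in $\cN$. Let $u\in W^{1,2}_\cD(\Omega)$ solve
\begin{equation}\label{eq-ug}
\int_\Omega ADu\cdot D\zeta=\int_\cN g\zeta\,d\sigma\qquad\text{for all }\zeta\in W^{1,2}_\cD(\Omega).
\end{equation}
Then $u>0$ in $\Omega$. For Lipschitz $\zeta\ge0$, test with $\zeta\min(u/t,1)$ and let $t\to0$. This gives $\int_\Omega ADu\cdot D\zeta\le\int_\cN g\zeta\,d\sigma$. Hence there is a nonnegative measure $\mu$ on $\cD$, which we call the \emph{flux} of $u$, such that
\begin{equation}\label{eq-flux}
\int_\Omega ADu\cdot D\zeta=\int_\cN g\zeta\,d\sigma-\int_\cD\zeta\,d\mu\qquad\text{for all Lipschitz }\zeta .
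\end{equation}
Taking $\zeta=1$, we get $\mu(\cD)=\norm{g}_{L^1}$.

Away from $\Gamma$ the flux is described by the classical theory. Let $X_r(z)$ be a point of $\Omega_r(z)$ whose distance to $\p\Omega$ is comparable to $r$. Let $\mathcal G$ and $\omega$ be the Dirichlet Green function and the elliptic measure with a fixed pole. We use three facts, valid for $z\in\p\Omega$ and $r\le r_0$, where $r_0\le R_1/4$ is small.
\begin{itemize}
\item $\omega(\Delta_r(z))\approx r^{d-2}\mathcal G(X_r(z))$. See \cite{CFMS} or \cite[Section 1.3]{K}.
\item If $u$ vanishes on $\Delta_{2r}(z)$, then $u/\mathcal G$ is comparable in $\Omega_{3r/2}(z)$ to its value at $X_r(z)$. This is the boundary Harnack principle, from the same references.
\item $(R)_q$ implies that $d\omega/d\sigma$ exists and satisfies a reverse H\"older inequality with exponent $q$ \cite[Theorem 5.4]{KP}. By Gehring's lemma it does so with some exponent $s>q$.
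\end{itemize}
We decrease $s$ so that $q<s<2-2\epsi$. The truncation argument above shows that any nonnegative solution vanishing on a surface ball has nonnegative flux there, and the flux of $\mathcal G$ is $\omega$. So by the second fact, $\mu$ is comparable to a constant multiple of $\omega$ on $\Delta_r(z)$. We conclude that if $z\in\cD$ and $B_{2r}(z)\cap\cN=\emptyset$, then $d\mu=k\,d\sigma$ on $\Delta_r(z)$, with
\begin{equation}\label{eq-pureflux}
\Big(\fint_{\Delta_r(z)}k^s\,d\sigma\Big)^{1/s}\le Cr^{1-d}\mu(B_r(z)),\qquad u(X_r(z))\le Cr^{2-d}\mu(B_r(z)).
\end{equation}
We now extend the first inequality across $\Gamma$.

\begin{proposition}\label{prop-flux}
Let $x\in\cD$ and $r\le r_0$, and suppose that $g=0$ in $B_{8r}(x)$. Then $d\mu=k\,d\sigma$ on $\Delta_r(x)$, and
\[
\Big(\fint_{\Delta_r(x)}k^s\,d\sigma\Big)^{1/s}\le Cr^{1-d}\mu(B_r(x)).
\]
\end{proposition}

\begin{proof}
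We may assume $x=0$, $r=1$, and $\int_{\Omega_4}|Du|^2=1$. Note that $u$ is a local solution in $B_8$. By \eqref{eq-flux},
\begin{equation}\label{eq-test}
\int\zeta\,d\mu\le C\int_\Omega|Du||D\zeta|\qquad\text{for Lipschitz $\zeta$ supported in }B_4 .
\end{equation}

\emph{Step 1: $\mu$ has a density on $\Delta_1$ with $\norm{k}_{L^s(\Delta_1)}\le C$.} Take $\zeta=(1-\dist(\cdot,\Gamma\cap B_1)/t)^+$ in \eqref{eq-test}. By \eqref{eq-tube} and \eqref{eq-vol},
\[
\mu(\Gamma\cap B_1)\le Ct^{-1}\,t^{(1-\epsi)/2}\,t^{(2-\epsi)/2}=Ct^{1/2-\epsi}\to0\quad\text{as }t\to0 .
\]
Next use Corollary \ref{cor-cover} with $S=(\cD\cap B_1)\setminus\Gamma$. The balls $B_{t/16}(z_i)$ miss $\cN$. By \eqref{eq-test} with a cutoff function, $\mu(B_{t/32}(z_i))\le Ct^{d/2-1}\cE_i^{1/2}$. So \eqref{eq-pureflux} and H\"older's inequality give
\[
\int_{S_t}k^s\,d\sigma\le C\sum_{i=1}^nt^{d-1}(t^{-d}\cE_i)^{s/2}
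\le Ct^{d-1-ds/2}\,n^{1-s/2}\Big(\sum_i\cE_i\Big)^{s/2}\le Ct^{1-\epsi-s/2}.
\]
The last exponent is positive, so we may sum over dyadic $t$.

\emph{Step 2: $\mu(B_1)\ge c$.} The Caccioppoli inequality gives $1\le C\sup_{\Omega_5}u$. By \eqref{eq-flux}, $\int_\Omega ADu\cdot D\zeta\le0$ for all $\zeta\ge0$ supported in $B_8$. So $u$ becomes a subsolution after we flatten $\p\Omega$ and reflect evenly. The local maximum principle \cite[Theorem 4.1]{HL} then yields, for every $b>0$,
\[
\sup_{\Omega_5}u\le C_b\Big(\int_{\Omega_6}u^b\Big)^{1/b}.
\]
Harnack chains give $u(y)\le Cd_\Omega(y)^{-N}u(X_1(0))$ in $\Omega_6$ for some $N$. Taking $b=1/(2N)$, we obtain $1\le Cu(X_1(0))$.

Finally, let $z$ be given by Lemma \ref{lem-geo}(b) and put $r_1:=1/(80M)$. By Harnack's inequality and \eqref{eq-pureflux},
\[
u(X_1(0))\le Cu(X_{r_1}(z))\le C\mu(B_1).
\]
The two steps prove the proposition.
\end{proof}

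\subsection{Proof of Theorem \ref{thm-Lq}}
Uniqueness is contained in Lemma \ref{lem-green}. For existence, let $g$, $u$, and $\mu$ be as in \eqref{eq-ug} and \eqref{eq-flux}. We first show that $d\mu=k\,d\sigma$ with
\begin{equation}\label{eq-kq}
\norm{k}_{L^q(\cD)}\le C\norm{g}_{L^q(\cN)}.
\end{equation}
Let $\varphi\ge0$ be bounded on $\p\Omega$, and put $\varphi^*:=\cM(\varphi^{s'})^{1/s'}$, where $\cM$ is the Hardy--Littlewood maximal operator on $\p\Omega$.

Suppose first that $g$ is supported in a set $P$ with $\diam P\le\frac12\dist(P,\cD)$, and fix $y\in P$. For $x\in\cD$ let $r(x):=\min\{r_0,|x-y|/16\}$. Then $B_{8r(x)}(x)$ misses $P$, and $\Delta_{r(x)}(x)\subset\Delta_{Cr(x)}(y)$. By H\"older's inequality and Proposition \ref{prop-flux},
\[
\int_{\Delta_{r(x)}(x)}\varphi k\,d\sigma\le C\Big(\fint_{\Delta_{r(x)}(x)}\varphi^{s'}d\sigma\Big)^{1/s'}\mu(B_{r(x)}(x))\le C\varphi^*(y)\,\mu(B_{r(x)}(x)).
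\]
By the Besicovitch theorem, a subfamily of these balls with bounded overlap covers $\cD$. Since $\mu(\cD)=\norm{g}_{L^1}$ and $y\in P$ is arbitrary,
\[
\int_\cD\varphi k\,d\sigma\le C\norm{g}_{L^1}\inf_P\varphi^*\le C\int_\cN g\varphi^*\,d\sigma .
\]
A general $g$ is a finite sum of nonnegative functions of this kind, and $\mu$ depends linearly on $g$. So $\int_\cD\varphi k\le C\int_\cN g\varphi^*$ holds in general. Since $q'>s'$, we have $\norm{\varphi^*}_{L^{q'}}\le C\norm{\varphi}_{L^{q'}}$, and \eqref{eq-kq} follows.

By \eqref{eq-flux}, \eqref{eq-kq}, and Lemma \ref{lem-neumann} with $h=g-k$,
\[
\norm{\NT(Du)}_{L^q(\p\Omega)}\le C\norm{g}_{L^q(\cN)}.
\]
Since $u=0$ on $\cD$, the same bound holds for $\norm{u}_{W^{1,q}(\Omega)}$. Differences of functions $g$ as above are dense in $L^q(\cN)$. Passing to the limit proves the theorem when $g_\cD=0$.

In general, extend $g_\cD$ to $\p\Omega$. By $(R)_q$ and density there is a solution $w$ with this trace and $\norm{\NT(Dw)}_{L^q}\le C\norm{g_\cD}_{W^{1,q}(\cD)}$. Let $h$ be its conormal derivative as in \eqref{eq-conormal}. Adding to $w$ the solution with conormal data $g_\cN-h$ on $\cN$ and zero data on $\cD$ completes the proof. \qed

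\section{Counterexamples}\label{sec-counter}

We now prove Theorem \ref{thm-counter}. Near a point where $\cD$ has small capacity at all scales, positive solutions decay very slowly. A thin cone produces such a point. A thin binary tree produces a Cantor set of such points, of dimension close to $1$. We will see that the tree can be realized as a Lipschitz interface on a steep Lipschitz graph.

\subsection{Slow decay near thin sets}
We write $\capa$ for the Newtonian capacity.

\begin{lemma}\label{lem-thin}
There is $c_0=c_0(d)\in(0,1)$ with the following property. For each $\tau\in(0,1/2)$ there is $\kappa=\kappa(d,\tau)>0$ such that the following holds. Let $Z\subset\{x^1=0\}$ be closed, with $\capa(Z\cap\overline{B_3})\le\kappa$. Let $v\ge0$ be a weak solution of $D_i(a_{ij}D_jv)=0$ in $B_4\setminus Z$, where $A$ satisfies \eqref{eq-ell} with $\Lambda=1/4$. Then $v(\tau e_1)\ge c_0v(e_1)$.
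\end{lemma}

\begin{proof}
We may assume $v(e_1)=1$, so that $v\ge c(d)$ in $B_{1/2}(e_1)$ by Harnack's inequality. Extend $A$ by the identity outside $B_4$. Choose a bounded open set $O\supset Z\cap\overline{B_3}$ with $\capa O\le2\kappa$. Let $z$ minimize $\int ADz\cdot Dz$ among the functions in $\dot W^{1,2}(\bR^d)$ with $z\ge1$ a.e.\ on $O$. Then $z$ is a nonnegative supersolution, and $\norm{z}_{L^{2d/(d-2)}}\le C\kappa^{1/2}$.

The function $\min(v+z,1)$ equals $1$ on $O\cap B_3$ and is a supersolution in $B_3\setminus Z$. So it is a supersolution in $B_3$. The weak Harnack inequality \cite[Theorem 8.18]{GT} gives $v+z\ge c_1(d)$ a.e.\ in $B_{3/4}$. Average over $B_{\tau/2}(\tau e_1)$ and use Harnack's inequality once more. We get
\[
C(d)\,v(\tau e_1)\ge c_1-C(d,\tau)\kappa^{1/2},
\]
and it remains to take $\kappa$ small.
\end{proof}

We also need two elementary capacity bounds. First, let $w\le1/4$. If $Z\subset\bR^3$ lies within distance $w\ell$ of a segment of length at most $2\ell$, then
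\begin{equation}\label{eq-cap}
\capa Z\le C\ell/\log(1/w).
\end{equation}
To see this, use the test function $\log(\ell/\dist)/\log(1/w)$ truncated between $0$ and $1$, where $\dist$ is the distance to the segment. Second, if $Z\subset\bR^3$ lies in a closed ball of radius $3r$, then a cutoff at scale $r$ and the Sobolev inequality give
\begin{equation}\label{eq-capprod}
\capa\big(Z\times[-3r,3r]^{d-3}\big)\le Cr^{d-3}\capa Z .
\end{equation}

\subsection{The cone and the tree}
Write $x=(x^1,x^2,x^3,\hat x)$, where $\hat x$ is absent if $d=3$. Let $\rho\in(0,1/2)$ and $w\in(0,1/4]$. We construct compact sets $E\subset[0,1]$ and $\cD_0\subset\{x^1=0\}$, and a number $\beta\in[0,1)$, with the following two properties. Here
\[
\hat E:=\{(0,0,e,\hat x):\ e\in E,\ |\hat x|_\infty\le1/2\}.
\]
\begin{itemize}
\item[(T1)] For $\xi\in\hat E$ and $r=\rho^j$ with $j\ge2$, we have
\[
\capa(\cD_0\cap\overline{B_{3r}(\xi)})\le C_\rho r^{d-2}/\log(1/w),
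\]
where $C_\rho$ does not depend on $w$.
\item[(T2)] For $t=\rho^n$ with $n\ge1$, the set $\cD_0\cap\{\dist(\cdot,\hat E)\le3t\}$ has area at least $c\,t^{2-\beta}$, where $c>0$ does not depend on $n$.
\end{itemize}

\emph{The cone.} Take $E=\{0\}$, $\beta=0$, and
\[
\cD_0:=\{x^1=0,\ |x^3|\le wx^2,\ x^2\le1,\ |\hat x|_\infty\le1\}.
\]
Then (T1) follows from \eqref{eq-cap} and \eqref{eq-capprod}, and (T2) is clear.

\emph{The tree.} Let $E\subset[0,1]$ be the Cantor set generated by $h\mapsto\rho h$ and $h\mapsto1-\rho+\rho h$, and let $\beta:=\log2/\log(1/\rho)$. Let $\cI_k$ be the family of the $2^k$ intervals of length $\rho^k$ in its construction. Put $a:=(1-2\rho)/4$. For $I\in\cI_k$, let $c_I$ be its center, and let $I^*$ and $I^{**}$ be its closed neighborhoods of radii $a\rho^k$ and $2a\rho^k$. The intervals $I^{**}$, $I\in\cI_k$, are pairwise disjoint.

Let $P_k:\bR\to\bR$ be the continuous function that equals $c_I$ on each $I^*$, equals the identity outside $\bigcup_I I^{**}$, and is affine on the remaining intervals. Then
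\[
0\le P_k'\le1/a,\qquad|P_k(h)-h|\le\rho^k .
\]
Define $S_0(h,y)$ to be $h$ for $y\le0$, $P_k(h)$ for $y=\rho^k$, and $P_0(h)$ for $y\ge1$, and let it be affine in $y$ on each $[\rho^{k+1},\rho^k]$. Put
\[
S(h,y):=wh+(1-w)S_0(h,y).
\]
Then $|\p_yS|\le4$ and $w\le\p_hS\le1/a$. So $(h,y)\mapsto(S(h,y),y)$ is a bi-Lipschitz map of the plane. The set
\[
Q:=\{(h,y):\ \dist(h,E)\le a\rho y\le1\}
\]
is the closure of a bounded Lipschitz domain. We define
\[
\cD_0:=\{(0,y,S(h,y),\hat x):\ (h,y)\in Q,\ |\hat x|_\infty\le1\}.
\]

We check (T1). Let $(h,y)\in Q$ with $\rho^{k+1}\le y\le\rho^k$. Then $\dist(h,E)\le a\rho^{k+1}$. So $h\in J^*\subset I^*$ for some $J\in\cI_{k+1}$ with parent $I\in\cI_k$. Hence $(S_0(h,y),y)$ lies on the segment $\ell_J$ joining $(c_J,\rho^{k+1})$ to $(c_I,\rho^k)$, whose length is at most $2\rho^k$. Moreover,
\[
|S(h,y)-S_0(h,y)|=w|h-S_0(h,y)|\le w\rho^k .
\]
Thus, in the first three variables, this layer of $\cD_0$ lies within $w\rho^k$ of the segments $\ell_J$, $J\in\cI_{k+1}$.

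The ball $\overline{B_{3r}(\xi)}$ with $r=\rho^j$ meets only layers with $k\ge j-2$. In the $k$th layer at most $C_\rho2^{k-j}$ segments contribute. The part of $\cD_0$ with $y=0$ is a copy of $E$, which has capacity zero in $\bR^3$ because $2^k\rho^k\to0$. By \eqref{eq-cap} and subadditivity, the capacity in $\bR^3$ is at most
\[
\frac{C_\rho}{\log(1/w)}\sum_{k\ge j-2}2^{k-j}\rho^k\le\frac{C_\rho r}{\log(1/w)} .
\]
Now (T1) follows from \eqref{eq-capprod}.

We check (T2). Let $t=\rho^n$ and $\rho t\le y\le t$. The slice $\{h:(h,y)\in Q\}$ contains $2^n=t^{-\beta}$ disjoint intervals of length $2a\rho^2t$, centered at the left endpoints of the intervals in $\cI_n$. Since $\p_hS\ge w$, the corresponding part of $\cD_0\cap\{|\hat x|_\infty\le1/2\}$ has area at least $c\,t^{2-\beta}$. It lies within $3t$ of $\hat E$, because $|S(h,y)-h|\le t$ and $\dist(h,E)\le t$.

\subsection{Proof of Theorem \ref{thm-counter}}
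\emph{Choice of parameters.} For (i) use the cone with $\rho=1/4$. For (ii) and (iii) use the tree with $\rho$ close to $1/2$, so that $\beta$ is close to $1$. We can then choose $\epsi>0$ such that
\begin{equation}\label{eq-exp}
3-\beta-p+p\epsi<0\qquad\text{and, for the tree,}\qquad2-\beta-q+q\epsi<0 .
\end{equation}
Choose $\tau=\rho^N$ with $N\ge1$ and $\tau^\epsi\le c_0$. Then choose $w$ so small that $C_\rho/\log(1/w)\le\kappa(d,\tau)$.

\emph{The domains.} Let $\Omega_0$ be a smooth bounded domain that coincides with $\{x^1>0\}$ in a ball containing $\cD_0$. For (i) and (iii) take $\Omega=\Omega_0$ and $\cD=\cD_0$, and let $\Psi$ be the identity. These have the required geometry.

For (ii), let $H(\cdot,y)$ be the inverse function of $S(\cdot,y)$. Then $H$ is Lipschitz on $\bR^2$. Take $\eta>0$ so small that $\eta H$ has Lipschitz constant at most $1/10$, and put
\[
\Psi(x):=x+\eta H(x^3,x^2)e_1,\qquad\Omega:=\Psi(\Omega_0),\qquad\cD:=\Psi(\cD_0).
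\]
Since $\Psi$ is a small Lipschitz perturbation of the identity, $\Omega$ is a bounded Lipschitz domain. Near $\cD$ we have
\[
\Omega=\{x^1>\eta H(x^3,x^2)\}=\{x^3<S(x^1/\eta,x^2)\}.
\]
So near $\cD$ the boundary is a Lipschitz graph in the direction $e_3$. The projection of $\cD$ along $e_3$ is
\[
\{(x^1,x^2,\hat x):\ (x^1/\eta,x^2)\in Q,\ |\hat x|_\infty\le1\},
\]
which is the closure of a bounded Lipschitz domain in $\bR^{d-1}$. Hence the interface is Lipschitz in the sense of Definition \ref{def-lip}.

\emph{The solutions.} Take $f\in C_c^\infty(\Omega)$ with $f\le0$ and $f\not\equiv0$. A solution $u\in W^{1,p}_\cD(\Omega)$ of \eqref{eq-hom} lies in $W^{1,2}_\cD(\Omega)$, and it is positive by the maximum principle.

Next take a bounded $g_\cN\ge0$, not zero a.e., with compact support in $\cN$. Suppose that $u$ solves the $L^q$ mixed problem with this $g_\cN$ and $g_\cD=0$. Lemma \ref{lem-green} with $T=T_k$ gives
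\[
\int_{\{|u|<k\}}|Du|^2\le\norm{g_\cN}_{L^\infty}\norm{u}_{L^1(\p\Omega)}\qquad\text{for all }k,
\]
so $u\in W^{1,2}(\Omega)$. The same lemma with $T=\min(T_1,0)$ gives $u\ge0$. Since $u$ is not constant, $u>0$.

In both cases, then, $u\in W^{1,2}(\Omega)$ is positive, has zero trace on $\cD$, and is harmonic with zero Neumann data on $\cN$ in a neighborhood of $\cD$. We show that such a function has $Du\notin L^p(\Omega)$ and, for the tree, $\NT(Du)\notin L^q(\p\Omega)$. This will finish the proof.

\emph{The lower bound.} Let $v:=u\circ\Psi$, extended evenly in $x^1$. In a neighborhood of $\hat E$, and off $\cD_0$, it solves a divergence form equation with $\Lambda=1/4$. By (T1) and Lemma \ref{lem-thin},
\[
v(\xi+\tau re_1)\ge\tau^\epsi v(\xi+re_1)\qquad\text{for }\xi\in\hat E\text{ and all small }r=\rho^j .
\]
Iterate this and use Harnack's inequality. For all small $t=\rho^n$ and all $\xi$ in the set described in (T2), we get $v(\xi+te_1)\ge c\,t^\epsi$ with $c$ independent of $n$ and $\xi$. Since $v$ has zero trace on $\cD_0$ and $\Psi$ commutes with translations along $e_1$, for a.e.\ such $\xi$ we have
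\[
c\,t^\epsi\le\int_0^t|D_1u(\Psi(\xi)+\theta e_1)|\,d\theta .
\]
The segment in this integral is non-tangential. Therefore
\[
\NT(Du)(\Psi(\xi))\ge c\,t^{\epsi-1},\qquad\int_0^t|Du(\Psi(\xi)+\theta e_1)|^p\,d\theta\ge c\,t^{1-p+p\epsi}.
\]
Integrating in $\xi$ and using (T2), we obtain
\[
\int_{\p\Omega}\NT(Du)^q\,d\sigma\ge c\,t^{2-\beta-q+q\epsi},\qquad\int_\Omega|Du|^p\ge c\,t^{3-\beta-p+p\epsi}.
\]
By \eqref{eq-exp}, the second bound tends to infinity as $t\to0$, and for the tree so does the first. \qed

\end{document}
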